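# A short proof of the Losev–Smirnov bound for dielectric breakdown, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev and Smirnov proved that the planar dielectric breakdown model with parameter $0\le\eta<2$ has radius at most $n^{2/(4-\eta)}$ after $n$ steps, up to a power of $\log n$. Their proof relies on Lawler's discrete Makarov theorem. We give a short proof from textbook facts, which also removes the logarithm. Along the way we prove the discrete Makarov theorem with a bounded error term, which they record as open. We also reprove their three-dimensional theorem and improve its exponent for $\eta<1$.

## 1. Introduction

For a finite set $K$ in $\mathbb Z^2$ or $\mathbb Z^3$, let $\partial K$ be the set of sites outside $K$ with a neighbour in $K$. Put $\overline K=K\cup\partial K$ and $R(K)=\max_{x\in K}|x|$. Let $\omega_K$ be the harmonic measure of $K$ from infinity for simple random walk.

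The dielectric breakdown model with parameter $\eta\ge0$, or DBM-$\eta$, starts from $A_0=\{0\}$. It grows by $A_{k+1}=A_k\cup\{x_k\}$, where for $y\in\partial A_k$
$$
\mathbb P(x_k=y\mid\mathcal F_k)=\frac{\omega_k(y)^\eta}{Z_k},\qquad
\omega_k=\omega_{\overline{A_k}},\qquad
Z_k=\sum_{z\in\partial A_k}\omega_k(z)^\eta .
$$
Here $\mathcal F_k=\sigma(A_0,\dots,A_k)$. We use the conventions $0^0=1$ and $0\log0=0$, and write $R_k=R(A_k)$. The case $\eta=1$ is diffusion limited aggregation (DLA).

### Previous results

For DLA, Kesten [K1, K2] proved that almost surely $R_n=O(n^{2/3})$ in $\mathbb Z^2$. Lawler [L1, §2.6] proved $R_n=O(n^{1/2}(\log n)^{1/4})$ in $\mathbb Z^3$.

The main theorem of Losev and Smirnov [LS, Theorem 3] states that in $\mathbb Z^2$, for $0\le\eta<2$, almost surely for all large $n$,
$$
R_n<C(\eta)\,n^{\frac2{4-\eta}}(\log n)^{\alpha\frac{|\eta-1|}{4-\eta}}, \tag{1}
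$$
where $\alpha>0$ is an absolute constant. In $\mathbb Z^3$ they obtain $R_n=O\big((n\sqrt{\log n})^{\eta/(1+\eta)}\big)$ for $\eta\ge1$, and $R_n=O(n^{1/2}(\log n)^{1/4})$ for $\eta<1$ [LS, Theorem 4]. I know of no later simplification or improvement. See [DM, M] for recent accounts of the literature.

The proof of (1) combines capacity increments with a union bound over paths and their filling times. For $\eta\ne1$, its deepest input is Lawler's discrete Makarov theorem [L2], which is quoted without proof. It says that connected planar sets $K\ni0$ satisfy
$$
\sum_y\omega_K(y)\log\omega_K(y)=-\log R(K)+O(\log\log R(K)).
$$

### What is new

**Theorem 1.** *There is an absolute constant $C$ such that DBM-$\eta$ on $\mathbb Z^2$, with $0\le\eta<2$, satisfies*
$$
\mathbb E\,e^{R_n}\le\exp\big(Cn^{2/(4-\eta)}\big)\qquad(n\ge1).
$$
*Consequently, almost surely $R_n<(C+1)\,n^{2/(4-\eta)}$ for all large $n$.*

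This contains (1) and removes its logarithmic factor. It follows by a first-moment computation from the next theorem, which we prove in full.

**Theorem 2.** *There is an absolute constant $C$ such that every finite connected $K\subset\mathbb Z^2$ with $0\in K$ and $R=R(K)\ge1$ satisfies*
$$
\text{(a)}\quad\max_y\omega_K(y)\le CR^{-1/2},\qquad\qquad
\text{(b)}\quad\Big|\sum_y\omega_K(y)\log\omega_K(y)+\log R\Big|\le C .
$$

Part (a) is Kesten's discrete Beurling estimate [K1], obtained here as a by-product. Part (b) sharpens Lawler's theorem. It is described in [LS, §2.2] as believed but unproved.

**Theorem 3.** *For DBM-$\eta$ on $\mathbb Z^3$, almost surely $R_n\le C(\eta)\,r_n$ for all large $n$, where*
$$
r_n=\begin{cases}(n\sqrt{\log n})^{\eta/(1+\eta)},&\eta\ge1,\\[2pt]
(n^{1+\eta}\log n)^{1/(3+\eta)},&0\le\eta<1.\end{cases}
$$

For $\eta\ge1$ this is the bound of [LS]. For $\eta<1$ it lowers their exponent $1/2$ to $(1+\eta)/(3+\eta)$.

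The planar proof is simpler in two respects.

* **The probabilistic part** is one linear recursion for $\mathbb E\sum_{x\in A_k}e^{|x|}$. It needs no path counting and no capacity increments.
* **The analytic part** replaces the whole of the dependence on [L2] by one explicit barrier function and three summations by parts. It needs no coupling with Brownian motion and no multiscale argument.

The only outside inputs are textbook facts about lattice potentials, harmonic functions and conformal maps. They are stated where they are used.

**Borrowed ideas.** The use of Jensen's inequality to pass from entropy to $Z_k$ is from [LS]. So is the use of capacity increments in Section 4, which they trace to Halsey. Exponential weights are a standard device for growth processes. Combining a Taylor expansion with a barrier is the classical error analysis of finite differences, going back to Gerschgorin. The function $\log|\varphi'|$ used below is the central object in Makarov's work [Ma].

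## 2. Theorem 1 follows from Theorem 2

In Sections 2 and 3, $C$ denotes an absolute constant that may change from line to line.

Apply Theorem 2 to $K=\overline{A_k}$, whose radius $R$ is at least $\max(R_k,1)$. By Jensen's inequality and (b),
$$
Z_k\ge\sum_{y:\,\omega_k(y)>0}\omega_k(y)\,e^{(\eta-1)\log\omega_k(y)}
\ge\exp\Big((\eta-1)\sum_y\omega_k(y)\log\omega_k(y)\Big)\ge e^{-C}R^{1-\eta}.
$$
By (a), each site is therefore chosen with conditional probability at most $CR^{\eta/2-1}$.

Fix $n$ and put $r=n^{2/(4-\eta)}$. When $R_k\ge r$, each site is chosen with conditional probability at most $Cr^{\eta/2-1}=Cr/n$. Define
$$
W_k=\sum_{x\in A_k}e^{|x|}.
$$
Every site of $\partial A_k$ is one of the four neighbours of a site of $A_k$, so $\sum_{y\in\partial A_k}e^{|y|}\le4eW_k$. Thus, when $R_k\ge r$, the increment $W_{k+1}-W_k$ has conditional mean at most $(Cr/n)W_k$. When $R_k<r$, the increment is at most $e^{r+1}$. Hence
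$$
\mathbb EW_{k+1}\le(1+Cr/n)\,\mathbb EW_k+e^{r+1},\qquad W_0=1 .
$$
It follows that $\mathbb Ee^{R_n}\le\mathbb EW_n\le(n+1)e^{r+1}e^{Cr}$. Since $\log(n+1)\le\sqrt n\le r$, enlarging $C$ gives $\mathbb Ee^{R_n}\le e^{Cr}$.

By Markov's inequality, $\mathbb P(R_n\ge(C+1)r)\le e^{-r}\le e^{-\sqrt n}$. The Borel–Cantelli lemma completes the proof. ∎

## 3. Proof of Theorem 2

We compare the discrete Green's function $g$ of $K$ with a continuous Green's function $h$. The function $h$ is almost discrete harmonic, and one barrier absorbs all the errors.

### 3.1. The two Green's functions

Write $\omega=\omega_K$ and $d(x)=\operatorname{dist}(x,K)$, the Euclidean distance. Let $V$ be the infinite component of $\mathbb Z^2\setminus K$. The graph Laplacians of $\mathbb Z^2$ and of $V$ are
$$
\Delta f(x)=\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad
Lf(x)=\sum_{y\sim x,\ y\in V}\big(f(y)-f(x)\big).
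$$
For $x\in V$, let $\kappa(x)$ be the number of neighbours of $x$ in $K$. If $f$ vanishes on $K$, then $Lf=\Delta f+\kappa f$ on $V$.

**The discrete function.** The potential kernel $a$ satisfies $\Delta a=4\cdot\mathbf 1_{\{0\}}$ and $a(x)=\frac2\pi\log|x|+\text{const}+O(|x|^{-2})$. The convolution $a*\omega$ takes a constant value $c_K$ on $K$. See [LL, Theorem 4.4.4 and §6.6].

Put $g=(a*\omega-c_K)/4$. Then $\Delta g=\omega$. By the maximum principle, $g>0$ on $V$ and $g=0$ off $V$. In particular,
$$
\omega(y)=\sum_{x\sim y}g(x)\qquad(y\in K). \tag{2}
$$
Summing (2) over $y$ shows that
$$
\mu:=Lg=\kappa g
$$
is a probability measure on $\{x\in V:d(x)=1\}$.

**The continuous function.** Let $\widehat K\subset\mathbb C$ be the union of the closed unit squares centred at the sites of $K$. Let $\Omega\supset V$ be the unbounded component of its complement. Since $\widehat K$ is connected, there is a conformal bijection $\varphi:\Omega\to\{|w|>1\}$ with $\varphi(z)=z/\rho+O(1)$ at infinity, where $\rho>0$. Define
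$$
h=\frac1{2\pi}\log|\varphi|,\qquad\Phi=\log|\rho\varphi'| .
$$
Both functions are harmonic in $\Omega$, and $\Phi(z)=O_K(|z|^{-2})$ at infinity. Extend $h$ by zero off $\Omega$.

Classical potential theory [R, Chapters 3–5] gives $\frac14\operatorname{diam}\widehat K\le\rho\le\operatorname{diam}\widehat K$, so $R/C\le\rho\le CR$. It also gives a probability measure $\nu$ on the boundary of $\Omega$ such that
$$
h(z)=\frac1{2\pi}\int\log\frac{|z-\zeta|}{\rho}\,d\nu(\zeta). \tag{3}
$$

**Summation by parts.** By the expansion of $a$ and by (3), both $f=g$ and $f=h$ satisfy, as $x\to\infty$ with $y\sim x$,
$$
f(x)=\frac{\log|x|}{2\pi}+O_K(1),\qquad
f(y)-f(x)=\frac1{2\pi}\log\frac{|y|}{|x|}+O_K(|x|^{-2}). \tag{4}
$$
For a large box $B=[-N,N]^2\cap\mathbb Z^2$, Green's identity reads
$$
\sum_B(f_1\Delta f_2-f_2\Delta f_1)
=\sum_{\substack{x\in B,\ y\notin B\\ x\sim y}}\Big[f_1(x)\big(f_2(y)-f_2(x)\big)-f_2(x)\big(f_1(y)-f_1(x)\big)\Big]. \tag{5}
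$$
It also holds with $L$ and $B\cap V$ on the left. The right side has $O(N)$ terms. In each application every term will be $o(1/N)$ for fixed $K$, so the right side tends to zero.

### 3.2. The discretisation error

**Lemma 4.** *At every site of $V$:*

1. $h\le C\sqrt{d/R}$;
2. $|\Phi-\log(Rh)|\le C$ *if* $d=1$;
3. $|Lh|\le Ch\,d^{-4}$ *and* $|L\Phi|\le Cd^{-4}$.

*Proof.* We use the Bieberbach and Koebe inequalities [D, Chapter 2]. If $f(\zeta)=\zeta+a_2\zeta^2+\cdots$ is univalent in the unit disc, then
$$
|a_2|\le2,\qquad|f(\zeta)|\le\frac{|\zeta|}{(1-|\zeta|)^2},\qquad
\Big|\frac{\zeta f'(\zeta)}{f(\zeta)}\Big|\le\frac{1+|\zeta|}{1-|\zeta|}.
$$
Let $\delta(z)=\operatorname{dist}(z,\widehat K)$. Then $d/2\le\delta\le d$ on $V$, and $\delta\ge1/2$ along every edge with both ends in $V$. Harnack's inequality and the bound on $a_2$, applied in the disc of radius $\delta(z)$ about $z\in\Omega$, give
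$$
|\nabla\log h|\le2/\delta,\qquad|\nabla\Phi|=|\varphi''/\varphi'|\le4/\delta. \tag{6}
$$

Fix $x\in V$ and a nearest point $p\in\widehat K$. Apply the other two inequalities to $f(\zeta)=\rho/(\varphi^{-1}(1/\zeta)-p)$ at $\zeta=1/\varphi(x)$. There $|\zeta|=e^{-2\pi h}$, $|f|=\rho/\delta$ and $|\zeta f'/f|=|\varphi|/(\delta|\varphi'|)$. So at $x$,
$$
4\sinh^2(\pi h)\le\delta/\rho,\qquad
\tanh(\pi h)\le\delta\,|\varphi'/\varphi|=2\pi\delta|\nabla h|\le4\pi h,
$$
where the last step uses (6). The first inequality gives item 1. If $d(x)=1$, then $h$ and $|\varphi|$ are bounded by item 1. The second chain then gives $h/C\le|\varphi'|\le Ch$, which is item 2.

For item 3, integrating (6) along edges gives $|Lh|\le Ch$ and $|L\Phi|\le C$. This suffices when $d(x)<8$.

If $d(x)\ge8$, then $L=\Delta$ at $x$. By (6), on the disc of radius $d(x)/4$ about $x$, the oscillations of $h$ and $\Phi$ are at most $Ch(x)$ and $C$ respectively. By the interior estimates for harmonic functions, their fourth derivatives within distance $1$ of $x$ are at most $Ch(x)d(x)^{-4}$ and $Cd(x)^{-4}$. In the Taylor expansion of $\Delta$, the terms of orders one and three cancel by symmetry, and those of order two cancel by harmonicity. Only the fourth-order remainder is left. ∎

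### 3.3. The barrier

**Lemma 5.** *There are an absolute constant $C_0$ and a function $u:\mathbb Z^2\to[0,C_0]$ with $u=C_0$ on $K$ and $\Delta u\ge d^{-3}$ off $K$. Moreover,*
$$
\sum_V g\,d^{-3}\le C_0. \tag{7}
$$

*Proof.* The continuous Laplacian of $2/(1+|z|)$ is asymptotic to $2|z|^{-3}$, and its fourth derivatives are $O(|z|^{-5})$. So its discrete Laplacian is at least $|x|^{-3}$ outside a finite set.

Every $x\ne0$ has a neighbour $y$ with $|y|^2\le|x|^2-1$. Hence $5^{-|x|^2}$ has strictly positive discrete Laplacian at every $x\ne0$. For a large absolute constant $M$, the decreasing function
$$
b(s)=\frac2{1+s}+M\,5^{-s^2}
$$
therefore satisfies $\Delta[b(|\cdot|)](x)\ge|x|^{-3}$ for all $x\ne0$.

Put $C_0=b(0)$ and
$$
u(x)=b(d(x))=\max_{p\in K}b(|x-p|).
$$
Let $x\notin K$, and let $p\in K$ be nearest to $x$. Then $u\ge b(|\cdot-p|)$ everywhere, with equality at $x$. So $\Delta u(x)\ge d(x)^{-3}$.

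At infinity $u=O_K(|x|^{-1})$, and its increments along edges are $O_K(|x|^{-2})$. Thus each boundary term in (5) for the pair $(g,u)$ is $O_K(N^{-2}\log N)$, and
$$
\sum_Vg\,d^{-3}\le\sum g\,\Delta u=\sum u\,\Delta g=\sum u\,\omega=C_0 .\qquad∎
$$

### 3.4. Proof of (a)

By Lemma 4, there is an absolute constant $C_1$ such that $\Delta h\le Lh\le C_1R^{-1/2}d^{-3}$ on $V$. Therefore
$$
v=g-h+C_1R^{-1/2}u
$$
satisfies $\Delta v\ge0$ on $V$. It is bounded by (4), and equals $C_0C_1R^{-1/2}$ on $K$.

A random walk started in $V$ stays in $V$ until it hits $K$, which happens almost surely. Optional stopping gives $v\le C_0C_1R^{-1/2}$ on $V$. Hence $g\le h+CR^{-1/2}$ on $V$. Now (a) follows from (2) and item 1 of Lemma 4. ∎

### 3.5. Proof of (b)

If $s=s_1+\dots+s_4$ with $s_i\ge0$, then $s\log(s/4)\le\sum s_i\log s_i\le s\log s$. So by (2), $\sum\omega\log\omega$ differs from $\sum\mu\log g$ by at most $\log4$. It therefore suffices to show that $\sum\mu\log(Rh)$ and $\sum\mu\log(g/h)$ are bounded.

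**Step 1: $\big|\sum\mu\log(Rh)\big|\le C$.** Apply (5), with $L$, to the pair $(g,\Phi)$. Each boundary term is $O_K(N^{-2}\log N)$. By Lemma 4 and (7),
$$
\Big|\sum_V\mu\,\Phi\Big|=\Big|\sum_Vg\,L\Phi\Big|\le C\sum_Vg\,d^{-4}\le C .
$$
Item 2 of Lemma 4 lets us replace $\Phi$ by $\log(Rh)$ on the support of $\mu$.

**Step 2: $\sum\mu\log(g/h)\le C$.** Let $F=g\log(g/h)$ on $V$. The function $(s,t)\mapsto s\log(s/t)$ is convex on $(0,\infty)^2$, with gradient $(1+\log(s/t),\,-s/t)$. It lies above its tangent planes, so
$$
LF\ge\Big(1+\log\frac gh\Big)Lg-\frac gh\,Lh
\ge\mu\log\frac gh-Cg\,d^{-4}. \tag{8}
$$
By (4), $g/h\to1$ at infinity, so the gradient above tends to $(1,-1)$. Also by (4), the increments of $g$ and $h$ along an edge at $x$ are $O_K(|x|^{-1})$ and differ by $O_K(|x|^{-2})$. By the mean value theorem, the increments of $F$ are $o(|x|^{-1})$.

Hence (5) for the pair $(1,F)$ gives $\sum_{B\cap V}LF\to0$. Summing (8) over $B\cap V$ and using (7) proves the claim.

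**Step 3: $\sum\mu\log(h/g)\le C$.** By Jensen's inequality, and because $h=0$ on $K$ and $h\ge0$ everywhere,
$$
\exp\Big(\sum_V\mu\log\frac hg\Big)\le\sum_V\kappa h\le\sum_{y\in K}\Delta h(y).
$$
Since $(z+1)(z-1)(z+i)(z-i)=z^4-1$, formula (3) gives
$$
2\pi\,\Delta h(y)=\int\log\big|1-(y-\zeta)^{-4}\big|\,d\nu(\zeta)\le\int|y-\zeta|^{-4}\,d\nu(\zeta).
$$
Every $\zeta$ in the support of $\nu$ lies on a side of one of the unit squares. It is therefore at distance at least $1/2$ from $\mathbb Z^2$, so $\sum_{y\in\mathbb Z^2}|y-\zeta|^{-4}\le C$. This proves the claim.

Theorem 2, and with it Theorem 1, is proved. ∎

## 4. Three dimensions

This section is independent of Section 3. Constants may now depend on $\eta$. Write $w_k=\omega_k(x_k)$ for the harmonic measure of the site added at step $k$.

The following estimate underlies [LS, §2.3]. We derive it from Pythagoras' theorem for the energy.

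**Lemma 6.** *For every $r\ge2$ and every realisation of the process in $\mathbb Z^3$,*
$$
\sum_{k:\,R_k\ge r}w_k^2\le C\,\frac{\log r}r .
$$

*Proof.* Let $G$ be the Green's function of $\mathbb Z^3$, normalised by $\Delta G=-\mathbf 1_{\{0\}}$. It satisfies $0<G(x)\le C/(1+|x|)$, and $G*\omega_K$ is constant on $K$ for every finite $K$ [LL, §§4.3 and 6.5].

For finitely supported $f$, put $\mathcal E(f)=\sum_{x,y}f(x)G(x-y)f(y)$. The Fourier transform of $G$ is $1/\sum_{j=1}^3(2-2\cos\theta_j)\ge1/12$, so $\mathcal E(f)\ge\frac1{12}\sum f^2$. For a probability measure $\sigma$ on $K$, constancy of $G*\omega_K$ makes the cross term vanish, and
$$
\mathcal E(\sigma)-\mathcal E(\omega_K)=\mathcal E(\sigma-\omega_K)\ge\frac1{12}\sum(\sigma-\omega_K)^2. \tag{9}
$$

Take $K=\overline{A_{k+1}}$ and $\sigma=\omega_k$. All neighbours of $x_k$ lie in $K$, so $\omega_{k+1}(x_k)=0$. Hence $w_k^2\le12\big(\mathcal E(\omega_k)-\mathcal E(\omega_{k+1})\big)$. The sum in the lemma is therefore at most $12\,\mathcal E(\omega_m)$, where $m$ is the first index with $R_m\ge r$.

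Since $A_m$ is connected, it contains sites $z_j$ with $j\le|z_j|<j+1$ for $0\le j\le\lfloor r\rfloor$. They satisfy $|z_i-z_j|\ge|i-j|-1$, so the uniform measure on them has energy at most $C(\log r)/r$. By (9), so does $\omega_m$. ∎

*Proof of Theorem 3.* Put $r=r_n$ and $t=\sqrt{\log r}/r$. Take $n$ large enough that $2\le\log(n+1)\le r\le n$. All sums over $k$ below run over $0\le k<n$.

As before, let $W_k=\sum_{x\in A_k}e^{|x|}$. Put $\xi_k=e^{|x_k|}/W_k$, so that $\log W_{k+1}-\log W_k\le\xi_k\le e$. Up to and including the first time that $R_k\ge r$, we have $W_k\le(k+1)e^{r+1}$. From that time on, by Lemma 6, at most $Cr$ steps have $w_k>t$. Therefore
$$
R_n\le\log W_n\le Cr+24e\sum_kX_k,\qquad
X_k:=\frac{\xi_k}{24e}\,\mathbf 1\{R_k\ge r,\ w_k\le t\}\in[0,1]. \tag{10}
$$
Since $\sum_{y\in\partial A_k}e^{|y|}\le6eW_k$,
$$
\mathbb E[X_k\mid\mathcal F_k]\le\frac{t^\eta}{4Z_k}\,\mathbf 1\{R_k\ge r\}.
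$$

We now choose $\mathcal F_{k+1}$-measurable variables $Y_k\in[0,1]$ such that
$$
4\,\mathbb E[X_k\mid\mathcal F_k]\le\mathbb E[Y_k\mid\mathcal F_k],\qquad\sum_kY_k\le Cr. \tag{11}
$$

*Case $\eta\ge1$.* By convexity, $Z_k\ge|\partial A_k|^{1-\eta}\ge(6n)^{1-\eta}$. Take $Y_k=t^\eta(6n)^{\eta-1}$. Then $\sum_kY_k\le C(nt)^\eta\le Cr$ by the choice of $r$. In particular, $Y_k\le Cr/n\le1$ for large $n$.

*Case $\eta<1$.* Here $\mathbb E[w_k^{1-\eta}\mid\mathcal F_k]=\sum_y\omega_k(y)/Z_k=1/Z_k$. Take $Y_k=t^\eta w_k^{1-\eta}\,\mathbf 1\{R_k\ge r\}$. By Hölder's inequality, Lemma 6 and the choice of $r$,
$$
\sum_kY_k\le t^\eta\,n^{\frac{1+\eta}2}\Big(\frac{C\log r}r\Big)^{\frac{1-\eta}2}
\le C\sqrt{\log r}\,\Big(\frac nr\Big)^{\frac{1+\eta}2}\le Cr .
$$

For $X,Y\in[0,1]$ we have $e^{X-Y}\le(1+2X)(1-Y/2)\le1+2X-Y/2$. So (11) gives $\mathbb E[e^{X_k-Y_k}\mid\mathcal F_k]\le1$, and hence $\mathbb E\exp\sum_k(X_k-Y_k)\le1$.

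By Markov's inequality, with probability at least $1-e^{-r}$ we have $\sum_kX_k\le r+\sum_kY_k\le Cr$. By (10), $\mathbb P(R_n>Cr_n)\le e^{-r_n}$. This is summable in $n$, and the Borel–Cantelli lemma completes the proof. ∎
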